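\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Intermittency above the Critical Curve\\ for the Symbiotic Branching Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the symbiotic branching model on $\Z^d$ with correlation $\varrho$, moments of order below a critical value $p(\varrho)$ are bounded. Blath, D\"oring and Etheridge conjectured that in the recurrent case all moments of larger order grow exponentially. We show that this holds for every branching rate if and only if $d=1$ and $\varrho\geq-1/2$, or $d=2$ and $\varrho>0$. In any dimension the statement holds above a critical branching rate and fails below it, and for all $d$ and all $\varrho\in(-1,1)$ we decide whether this rate is zero, positive and finite, or infinite. The results also give coexistence at the correlation $\cos(2\pi/(d+2))$, $d\geq3$, which is not covered by a recent theorem of Ji and Xiong.
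\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 60K35; secondary 60H10, 60J80.\\
\emph{Keywords:} Coexistence, Intermittency, Lyapunov Exponents, Mutually Catalytic Branching Model, Symbiotic Branching Model.

\section{Introduction}
The symbiotic branching model of \cite{EF04} describes two populations which branch only where they meet. On the lattice it is the nonnegative solution of
\begin{equation}\label{sbm}
\begin{split}
du(t,x)&=\Delta u(t,x)\,dt+\sqrt{\kappa u(t,x)v(t,x)}\,dB^1_t(x),\\
dv(t,x)&=\Delta v(t,x)\,dt+\sqrt{\kappa u(t,x)v(t,x)}\,dB^2_t(x).
\end{split}
\end{equation}
Here $x\in\Z^d$, $\kappa>0$ is the branching rate, and $\Delta f(x)=\frac1{2d}\sum_{|y-x|=1}(f(y)-f(x))$. The standard Brownian motions $B^1(x),B^2(x)$ have correlation $\varrho$, and pairs at different sites are independent. Three classical systems are special cases: the stepping stone model ($\varrho=-1$), the mutually catalytic branching model of \cite{DP98} ($\varrho=0$), and the parabolic Anderson model ($\varrho=1$). We always take $\varrho\in(-1,1)$ and, unless stated otherwise, homogeneous initial conditions $u_0=v_0\equiv1$.

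The formation of high peaks is measured by the Lyapunov exponents
\[
\gamma_p=\gamma_p(\kappa,\varrho)=\lim_{t\to\infty}\frac1t\log\E[u(t,0)^p],\qquad p\geq1 .
\]
Aurzada and D\"oring \cite{AD11} reduced the case $p=2$ to a renewal equation and proved that
\begin{equation}\label{AD}
\gamma_2>0\quad\text{if and only if}\quad\kappa\varrho>1/\bar G_\infty ,
\end{equation}
where $\bar G_\infty$ is the expected collision time of two independent random walks started at the same site. For negative correlations, therefore, intermittency can only be seen in higher moments. These are governed by the critical curve
\[
p(\varrho)=\frac{\pi}{\arccos(-\varrho)}
\]
of Blath, D\"oring and Etheridge \cite{BDE11}. Moments of order $p<p(\varrho)$ are bounded in time, and for $d\leq2$ no others are (their Theorem 2.5). For an \emph{integer} $n>p(\varrho)$ one has $\gamma_n>0$ if $\kappa$ is large enough, depending on $n$ (their Theorem 2.7). Their Conjecture 2.9 asserts that in the recurrent case every moment above the curve grows exponentially, that is,
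\begin{equation}\label{conj}
\gamma_p>0\quad\text{if and only if}\quad p>p(\varrho).
\end{equation}
The main tool for Lyapunov exponents has been the moment duality of \cite{EF04} (see also \cite{HOV18}), which is limited to integer orders.

In this paper we determine for which dimensions and correlations \eqref{conj} holds. The answer depends on the position of $p(\varrho)$ relative to $1+2/d$, and the conjecture is false for part of the parameter range in both $d=1$ and $d=2$. Our starting point is an extension of the renewal equation of \cite{AD11} to real $p$. The product $uv$ is replaced by a function of degree $p$ which vanishes when one type is absent. The resulting identity is no longer closed, but it can be compared with a renewal equation whose kernel is the sum of the $p$-th powers of the transition probabilities. For the main counterexamples we use a different argument, based on the doubling times of the total mass.

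The results are stated in Section \ref{sec:results}. Section \ref{sec:sbm} provides the required properties of the model, Section \ref{sec:growth} contains the estimates on moments, and in Section \ref{sec:main} these are combined.

\section{Results}\label{sec:results}
\subsection{Intermittency}
We show in Lemma \ref{dual} that $\gamma_p$ exists for all real $p\geq1$ and vanishes for $p\leq p(\varrho)$. Put
\[
\varrho_d=\cos\frac{2\pi}{d+2},\qquad\text{so that}\quad p(\varrho_d)=1+\frac2d,\quad \varrho_1=-\frac12,\quad\varrho_2=0 .
\]

\begin{thm}[Intermittency for Symbiotic Branching]\label{main}
For every $d\geq1$ and $\varrho\in(-1,1)$ there is $\kappa_c\in[0,\infty]$ with the following properties.
\begin{itemize}
\item[i)] If $\kappa>\kappa_c$, then $\gamma_p>0$ if and only if $p>p(\varrho)$.
\item[ii)] If $\kappa<\kappa_c$, then $\gamma_p=0$ for some $p>p(\varrho)$.
\end{itemize}
The critical rate behaves as follows:
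\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 &\quad\varrho<\varrho_d\quad&\quad\varrho=\varrho_d\quad&\quad\varrho>\varrho_d\quad\\ \hline
d=1&\kappa_c=\infty&\kappa_c=0&\kappa_c=0\\
d=2&\kappa_c=\infty&0<\kappa_c<\infty&\kappa_c=0\\
d\geq3&\kappa_c=\infty&\kappa_c=\infty&0<\kappa_c<\infty
\end{array}
\]
\end{thm}

Thus on $\Z$ the conjecture \eqref{conj} is true for all $\kappa$ if $\varrho\geq-1/2$, and false for all $\kappa$ if $\varrho<-1/2$. On $\Z^2$ it is true for $\varrho>0$ and false for $\varrho<0$, while the mutually catalytic model has a phase transition in $\kappa$. In case i), convexity implies that $\gamma_p/p$ is strictly increasing on $[p(\varrho),\infty)$. So on $\Z$ the system is intermittent at every branching rate for $\varrho\in[-1/2,0]$, although $\gamma_2=0$ by \eqref{AD}.

The subexponential growth can be made more precise.

\begin{prop}\label{rates}
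\begin{itemize}
\item[i)] If $\varrho<\varrho_d$, then for every $\kappa$ there is $p>p(\varrho)$ such that $\E[u(t,0)^p]$ grows at most polynomially. The gap $p-p(\varrho)$ can be chosen uniformly for bounded $\kappa$ and for $\varrho$ in compact subsets of $(-1,\varrho_d)$.
\item[ii)] If $d=2$ and $\varrho\leq0$, then for every $p$ the moment $\E[u(t,0)^p]$ grows at most polynomially once $\kappa$ is small enough, depending on $p$.
\item[iii)] If $d\geq3$ and $\varrho=\varrho_d$, then for every $\kappa$ there is $p>p(\varrho)$ with $\sup_t\E[u(t,0)^p]<\infty$.
\end{itemize}
\end{prop}

By the uniformity in i), the conjecture fails for integer moments as well. For $d=1$, $n\geq4$ and any $\kappa$, we have $\gamma_n=0$ for $\varrho$ slightly larger than $-\cos(\pi/n)$. For $\varrho=0$ and $p=4$, an estimate of the type ii) underlies the construction of planar mutually catalytic branching in \cite{DEFMPX}, so the positivity of $\kappa_c$ in the centre of the table is implicit in that work.

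The exponent $1+2/d$ is familiar from directed polymers, where it bounds the critical moment from below throughout the weak disorder phase; see \cite{JL24} and the references there. We do not determine the value of $\kappa_c$ when it is positive and finite, the behaviour at $\kappa=\kappa_c$, or the largest $p$ with $\gamma_p=0$ in case ii) of Theorem \ref{main}. The conjecture of \cite{BDE11} also covers the continuous space model, which we do not treat.

\subsection{Coexistence}
Let $d\geq3$ and let $u_0,v_0$ be summable with positive sums. The total masses are nonnegative martingales, and coexistence is called possible if with positive probability both have positive limits. This is the case for every $\kappa$ if $\varrho\leq0$ \cite{DP98,DM13}. Ji and Xiong \cite[Theorem 1.2]{JX26} recently proved that it is also the case if $0<\varrho<\varrho_d$, whereas for $\varrho>\varrho_d$ coexistence is impossible above a finite critical rate. In transient dimensions the threshold $\varrho_d$ is thus due to them, and for $0<\varrho\neq\varrho_d$ the last row of our table is the counterpart of their theorem for Lyapunov exponents. Proposition \ref{rates} iii) settles the correlation which their theorem leaves out.

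\begin{cor}\label{coex}
If $d\geq3$ and $\varrho=\varrho_d$, then coexistence is possible for every $\kappa>0$. Hence, for $d\geq3$, coexistence is possible at all branching rates if and only if $\varrho\leq\cos(2\pi/(d+2))$.
\end{cor}

\section{Proofs}
We write $\theta=\arccos(-\varrho)$, $p_0=p(\varrho)=\pi/\theta$ and $\alpha=d/2$. Then $\varrho<\varrho_d$ is equivalent to $\alpha(p_0-1)>1$. Positive constants $c,C$ may change from line to line and depend only on $d$ and $\varrho$, unless an index or the text says otherwise. The notation $f\asymp f'$ means $cf\leq f'\leq Cf$. The semigroup generated by $\Delta$ is $P_tf(x)=\sum_yh_t(x-y)f(y)$, and $\nabla^2$ is the Laplacian in the plane.

\subsection{Some Results on Symbiotic Branching}\label{sec:sbm}
We first remove the correlation by a linear change of variables. The map
\[
(u,v)\mapsto z=\frac{u+v}{2\sin(\theta/2)}+i\,\frac{u-v}{2\cos(\theta/2)}
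\]
takes the quadrant onto the wedge $\W=\{|z|e^{i\varphi}:|\varphi|\leq\theta/2\}$. Its inverse is $u=|z|\sin(\theta/2+\varphi)$, $v=|z|\sin(\theta/2-\varphi)$. Put $V(z)=uv$. On $\W$ we have
\[
|z|\asymp\Re z,\qquad V(z)\asymp|z|\,(u\wedge v),\qquad V(z)=\sin^2(\tfrac\theta2)(\Re z)^2-\cos^2(\tfrac\theta2)(\Im z)^2\leq(\Re z)^2 .
\]
Let $w_t(x)\in\W$ correspond to $(u(t,x),v(t,x))$ and let $g_t=\Re w_t$. The homogeneous initial condition is a positive constant $w_0$. For a summable configuration we write $M=\sum_xw(x)$.

We use the following standard facts; see \cite{EF04}, \cite[Section 3]{BDE11} and \cite{DM12}. For homogeneous and for summable initial conditions, \eqref{sbm} has a continuous weak solution which is unique in law and strong Markov. By uniqueness, multiplying the initial condition by a positive constant multiplies the solution by that constant, and the homogeneous solution is translation invariant in law. There are independent standard planar Brownian motions $B(y)$ such that $z_t=P_{T-t}w_t(x)$, $t\leq T$, satisfies
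\begin{equation}\label{mart}
dz_t=\sum_yh_{T-t}(x-y)\sqrt{\kappa V(w_t(y))}\,dB_t(y).
\end{equation}
In the summable case the same holds for $M_t$, with $h$ replaced by $1$.

For each of these martingales, $d\langle\Re z\rangle_t\leq\kappa(\Re z_t)^2dt$. Hence, if $z_0\neq0$, then $z$ does not hit $0$, and $\sup_{t\leq T}|z_t|^q$ is integrable for all real $q$. This justifies the applications of It\^o's formula below and shows that the stochastic integrals have mean zero.

Harmonic functions of the wedge are the classical tool for its exit problem \cite{B77}, and they were applied to symbiotic branching in \cite{BDE11,DM12,JX26}. We need the following variant. For $1<q\leq3p_0/2$ let
\[
\beta_q=-\cos(q\theta/2),\qquad F_q(z)=\Re(z^q)+\beta_q|z|^q .
\]
Note that $\beta_q$ has the sign of $q-p_0$ and that $|\beta_q|\asymp|q-p_0|$.

\begin{lem}\label{F}
On $\W\setminus\{0\}$, uniformly in $q$,
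\[
\nabla^2F_q=q^2\beta_q|z|^{q-2},\qquad|\nabla F_q|\leq C|z|^{q-1},\qquad F_q\asymp|z|^{q-2}V(z)\asymp|z|^{q-1}(u\wedge v).
\]
If $q>p_0$ is close enough to $p_0$, then $\nabla F_q(z)\cdot z'\geq0$ for all $z'\in\W$.
\end{lem}
\begin{proof}
The first two statements are immediate. The third follows from
\[
F_q(z)=2|z|^q\sin\big(\tfrac q2(\tfrac\theta2+\varphi)\big)\sin\big(\tfrac q2(\tfrac\theta2-\varphi)\big),\qquad q\theta/2\leq3\pi/4 .
\]
For the last, by linearity and symmetry it suffices to take $z'=e^{i\theta/2}$ and $z=e^{i(\theta/2-\omega)}$ with $\omega\in[0,\theta]$. Then
\[
q^{-1}\nabla F_q(z)\cdot z'=\sin(q\theta/2)\sin((q-1)\omega)-\beta_q\big(\cos((q-1)\omega)-\cos\omega\big).
\]
Since $(p_0-1)\theta\in(0,\pi)$, this is at least $c\omega-\beta_q\omega^2/2\geq0$ for $q$ close to $p_0$.
\end{proof}

The next lemma applies the self-duality computation of \cite{M98,EF04} to powers instead of exponentials, with two different branching rates. For the homogeneous solution put $n_p(t)=\E[(g_t(0)/w_0)^p]$. By symmetry between the types, this differs from $\E[u(t,0)^p]$ by a factor of at most $2^p$.

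\begin{lem}\label{dual}
Let $p\geq1$.
\begin{itemize}
\item[i)] Every nonzero summable solution satisfies $\E[(\Re M_t/\Re M_0)^p]\leq C_pn_p(t)$. If $u_0=v_0=\delta_0$, the left-hand side equals $n_p(t)$.
\item[ii)] The limit $\gamma_p$ exists, and $n_p(t)\geq c_pe^{\gamma_pt}$. The function $p\mapsto\gamma_p$ is finite, convex and nondecreasing, and it vanishes on $[1,p_0]$.
\item[iii)] If $p\leq p_0+2$, then $\gamma_p$ is nondecreasing in $\kappa$.
\end{itemize}
\end{lem}
\begin{proof}
Let $w$ be the homogeneous solution with rate $\kappa$, and let $\tilde w$ be an independent nonzero summable solution with rate $\tilde\kappa$. Put
\[
\Xi_{s,t}=\sum_x\Big(\Re w_s(x)\Re\tilde w_t(x)+i\cot(\tfrac\theta2)\Im w_s(x)\Im\tilde w_t(x)\Big),\qquad G(s,t)=\E[\Xi_{s,t}^p].
\]
Since $|\Im z|\leq\tan(\theta/2)\Re z$ on $\W$, we have $\Xi_{s,t}\in\W$. Apply It\^o's formula in $s$ and in $t$. The migration terms agree because $\Delta$ is symmetric, and so
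\[
(\partial_s-\partial_t)G(s,t)=\frac{(\kappa-\tilde\kappa)p(p-1)}{2\sin^2(\theta/2)}\,\E\Big[\Xi_{s,t}^{p-2}\sum_xV(w_s(x))V(\tilde w_t(x))\Big].
\]
Every drift term is bounded by a constant times $(\sum_{|x-y|\leq1}g_s(x)\tilde g_t(y))^p$, whose moments are locally bounded in $(s,t)$. Thus $G(t,0)-G(0,t)$ is the integral of the last display along the antidiagonal, for almost every $t$ \cite[Lemma 4.4.10]{EK86}. The two conclusions drawn from this below extend to all $t$ by continuity.

For $\tilde\kappa=\kappa$ we get $\E[\Xi_{t,0}^p]=w_0^p\,\E[(\Re\tilde M_t)^p]$. This gives i), by $|\Xi_{t,0}|\leq C\sum_xg_t(x)\tilde g_0(x)$ and Jensen's inequality. If $|p-2|\leq p_0$, then $\Re\Xi^{p-2}\geq0$. Starting $\tilde w$ from $u_0=v_0=\delta_0$, we see that $n_p(t)$ is nondecreasing in $\kappa$, which gives iii).

By i) and the Markov property, $n_p(t+s)\leq C_pn_p(t)n_p(s)$. Fekete's lemma yields the existence of $\gamma_p$ and the lower bound. Convexity follows from H\"older's inequality, and monotonicity from $\gamma_p\geq0=\gamma_1$. For $1<q<p_0$, harmonicity of $\Re z^q$ gives $0\leq\E F_q(w_t(0))=w_0^q-|\beta_q|\,\E|w_t(0)|^q$. Hence $\gamma_q=0$, and $\gamma_{p_0}=0$ by continuity.
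\end{proof}

\subsection{Growth of Moments}\label{sec:growth}
\subsubsection{Preliminaries}
The heat kernel satisfies $h_t(x)\leq h_t(0)\asymp(1+t)^{-\alpha}$, and $h_t(0)$ is decreasing. In the borderline case $\varrho=\varrho_d$ we also use the local limit theorem and two further classical facts.
\begin{itemize}
\item[(H)] For $K\geq2$, $t\geq1$, $2t\leq s\leq Kt$, $|x|\leq K\sqrt t$ and all $y$, we have $h_t(y)\leq C_Kh_s(x+y)$. This is the parabolic Harnack inequality \cite{D99}.
\item[(M)] The ratio $\psi_t(y)=h_t(y)/h_t(0)$ is nondecreasing in $t$. Indeed, $\psi_t(y)=\prod_jI_{|y_j|}(t/d)/I_0(t/d)$, and the ratios $I_{n+1}/I_n$ of modified Bessel functions are increasing \cite{A74}.
\end{itemize}
By (M), the local mass
\[
m_t=\sum_y\psi_t(y)g(y)=P_tg(0)/h_t(0)
\]
of a fixed configuration is nondecreasing in $t$, with $m_0=g(0)$.

Fix $p=p_0+\varepsilon$ with $0<\varepsilon\leq p_0/2$, and fix $\lambda>\gamma_p$. For the homogeneous solution and a function $\Phi$ of the configuration define
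\[
\Pi[\Phi]=\int_0^\infty e^{-\lambda t}\,\E\Phi(w_t)\,dt,\qquad Q[\Phi]=\Pi[V(w(0))\,\Phi],
\]
and put
\[
A(s)=\Pi[F_p(P_sw(0))],\qquad A=A(0),\qquad b(r)=Q\Big[\sum_xh_r(x)^2|P_rw(x)|^{p-2}\Big].
\]
Then $0<A<\infty$. By Lemma \ref{F} and harmonicity of $\Re z^p$,
\begin{equation}\label{A}
A\asymp Q[g(0)^{p-2}],\qquad A=w_0^p/\lambda+\beta_p\,\Pi[|w(0)|^p].
\end{equation}
No constant below depends on $\lambda$. For $p=2$, the first identity of the next lemma is the Laplace transform of the renewal equation in \cite{AD11}.

\begin{lem}\label{renewal}
For $s\geq0$,
\begin{equation}\label{ren}
A(s)=\frac{F_p(w_0)}\lambda+\frac{\kappa p^2\beta_p}2\int_s^\infty e^{-\lambda(r-s)}b(r)\,dr .
\end{equation}
Further, let $\Psi(z,z')\geq0$ be a product of a smooth homogeneous function of $z$ and one of $z'$. For $R>0$ put $\Psi_r=\Psi(P_rw(0),P_{r+R}w(0))$. Then
\begin{equation}\label{ren2}
\Pi[\Psi_0]=\frac{1-e^{-\lambda R}}\lambda\Psi(w_0,w_0)+e^{-\lambda R}\,\Pi[\Psi_R]+\frac\kappa2\int_0^Re^{-\lambda r}Q\Big[\sum_x\mathcal L\Psi(z,z')\Big]dr ,
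\end{equation}
provided that $\mathcal L\Psi\geq0$ or the last term converges absolutely. In that term
\begin{equation}\label{zz}
z=P_rw(x),\quad z'=P_{r+R}w(x),\quad h=h_r(x),\quad h'=h_{r+R}(x),
\end{equation}
and $\mathcal L=h^2\nabla_z^2+2hh'\,\nabla_z\cdot\nabla_{z'}+h'^2\nabla^2_{z'}$.
\end{lem}
\begin{proof}
By \eqref{mart} and It\^o's formula,
\[
\E F_p(P_sw_t(0))=F_p(w_0)+\frac\kappa2\int_s^{s+t}\sum_yh_r(y)^2\,\E\big[V(w_{t+s-r}(y))\,\nabla^2F_p(P_rw_{t+s-r}(0))\big]dr .
\]
Translating $y$ to the origin and taking Laplace transforms gives \eqref{ren}. For \eqref{ren2}, argue in the same way with the pair of martingales $(P_{t-s}w_s(0),P_{t+R-s}w_s(0))$ on the interval $(t-R)_+\leq s\leq t$.
\end{proof}

\subsubsection{Exponential Growth}
To prove \eqref{conj} it suffices to show that $\gamma_{p_0+\varepsilon}>0$ for all small $\varepsilon$. In the three proofs of this section we suppose that $\gamma_p=0$ and derive a contradiction. Every $\lambda>0$ is then admissible, and \eqref{ren} gives
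\begin{equation}\label{low}
A\geq c\,\varepsilon\kappa\int_0^\infty e^{-\lambda r}b(r)\,dr .
\end{equation}
In particular, no bound $b(r)\geq k(r)A$ can hold with a non-integrable function $k\geq0$ independent of $\lambda$.

\begin{prop}\label{rec}
Statement \eqref{conj} holds for all $\kappa$ if $d\leq2$ and $\varrho>\varrho_d$. It holds for all large $\kappa$ if $d=2$ and $\varrho=0$.
\end{prop}
\begin{proof}
First let $p_0<2$, and take $p<2$. H\"older's inequality gives
\[
\Pi[V(w(0))^{p/2}]\leq Q[|P_rw(x)|^{p-2}]^{p/2}\;\Pi[|P_rw(x)|^p]^{1-p/2}.
\]
The left-hand side is at least $cA$, because $V(z)^{p/2}\geq V(z)|z|^{p-2}$. By Jensen's inequality and \eqref{A}, $\Pi[|P_rw(x)|^p]\leq A/\beta_p$. Hence $b(r)\geq c_\varepsilon h_{2r}(0)A$, and $h_{2r}(0)$ is not integrable for $d\leq2$.

Now let $p_0\geq2$. We have $|P_rw(x)|\geq h_r(x)g(0)$ and, by Jensen's inequality, $\sum_xh_r(x)^p\geq h_{2r}(0)^{p-1}$. Thus $b(r)\geq c(1+r)^{-\alpha(p-1)}A$. If $d=1$ and $p_0<3$, we take $p\leq3$, and this bound is not integrable. If $d=2$ and $p_0=2$, then letting $\lambda\to0$ in \eqref{low} gives
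\[
1\geq c\,\varepsilon\kappa\int_0^\infty(1+r)^{-1-\varepsilon}dr=c\kappa
\]
with $c$ independent of $\varepsilon$. This is false for large $\kappa$.
\end{proof}

At $\varrho=\varrho_1$ the last argument would again require large $\kappa$. We gain an unbounded factor by using two harmonic functions at different scales.

\begin{prop}\label{crit1}
If $d=1$ and $\varrho=-1/2$, then \eqref{conj} holds for all $\kappa$.
\end{prop}
\begin{proof}
Here $\theta=\pi/3$ and $p_0=3$. Let $\varepsilon<1$, $R\geq2$ and $\lambda=1/R$. Constants in this proof may depend on $\varepsilon$ and $\kappa$, but not on $R$. We apply \eqref{ren2} to $\Psi(z,z')=\Re(z^3)\Re(z'^{\,\varepsilon})$. Both factors are harmonic, and $|2\arg z+(1-\varepsilon)\arg z'|\leq(3-\varepsilon)\pi/6<\pi/2$. Therefore
\[
\mathcal L\Psi=6\varepsilon hh'\Re\big(z^2\,\overline{z'^{\,\varepsilon-1}}\big)\geq c\,hh'|z|^2|z'|^{\varepsilon-1}.
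\]
Write $m=m_{4R}$. By Lemma \ref{F} and (M),
\[
\Pi[\Psi_0]\leq CR^{-\varepsilon/2}Q[g(0)m^\varepsilon].
\]
Next, $P_{2R}g(0)\geq cP_Rg(0)$ implies $\Pi[\Psi_R]\geq cA(R)$. For $8R\leq r\leq9R$ and $|x|\leq\sqrt R$, (H) gives $P_rg(x)\geq cR^{-1/2}m$. So by \eqref{ren},
\[
\Pi[\Psi_R]\geq c\int_{8R}^{9R}b(r)\,dr\geq cR^{-\varepsilon/2}Q[m^{1+\varepsilon}].
\]
Finally, let $1\leq r\leq R$ and $|x|\leq\sqrt r$. Then $h\geq cr^{-1/2}$, $h'\geq cR^{-1/2}$, $|z|\geq hg(0)$ and, by (H), $|z'|\leq CR^{-1/2}m$. Thus $\sum_x\mathcal L\Psi\geq cr^{-1}R^{-\varepsilon/2}g(0)^2m^{\varepsilon-1}$. Inserting these three bounds into \eqref{ren2}, we find
\[
C\,Q[g(0)m^\varepsilon]\geq Q[m^{1+\varepsilon}]+\log R\;Q[g(0)^2m^{\varepsilon-1}]\geq2\sqrt{\log R}\;Q[g(0)m^\varepsilon].
\]
Since $0<Q[g(0)m^\varepsilon]\leq\Pi[m^p]<\infty$, this is false for large $R$.
\end{proof}

\begin{prop}\label{trans}
If $d\geq3$ and $\varrho>\varrho_d$, then \eqref{conj} holds for all large $\kappa$.
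\end{prop}
\begin{proof}
Fix $q\in(p_0,1+1/\alpha)$ for which the last statement of Lemma \ref{F} holds. Let $p_0<p<q$ and $\lambda\leq1$, and note that $q<2$. Given $r\geq0$, let $\chi$ be the multiple of $\int_0^\infty e^{-s}h_{2r+s}\,ds$ with $\chi(0)=1$. Integration by parts and $h_{2r+s}\geq e^{-s}h_{2r}$ show that
\[
\Delta\chi\leq\chi,\qquad \chi\geq\frac{h_{2r}}{2h_{2r}(0)},\qquad\sum_y\chi(y)\leq C(1+r)^\alpha .
\]
Put $m=\sum_y\chi(y)g(y)\geq g(0)$ and $\Phi=F_q(w(0))\,m^{p-q}\leq C|w(0)|^p$.

We bound the drift of $\Phi(w_t)$ from below. By Lemma \ref{F} and $\Delta\chi\leq\chi$, migration contributes at least $-q\Phi-(q-p)\Phi\geq-3\Phi$. The term containing $\nabla^2F_q$ is at least $c\kappa\Phi$. The term containing the second derivative of $m^{p-q}$ is nonnegative. The mixed term is at most $C\kappa V(w(0))g(0)^{q-1}m^{p-q-1}\leq C\kappa V(w(0))m^{p-2}$ in absolute value. Taking Laplace transforms,
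\[
\lambda\Pi[\Phi]\geq(c\kappa-3)\Pi[\Phi]-C\kappa\,Q[m^{p-2}].
\]
Hence $Q[m^{p-2}]\geq c\,\Pi[\Phi]$ as soon as $\kappa$ exceeds a constant which does not depend on $p$.

By Lemma \ref{F}, $F_p(w(0))\leq C\Phi^{p/q}(m^p)^{1-p/q}$. By \eqref{A}, $\Pi[m^p]\leq C_\varepsilon(1+r)^{\alpha p}A$. H\"older's inequality therefore gives $\Pi[\Phi]\geq c_\varepsilon(1+r)^{-\alpha(q-p)}A$.

Under the probability weights $h_r(x)^2/h_{2r}(0)$, the mean of $|P_rw(x)|$ is at most $CP_{2r}g(0)\leq C(1+r)^{-\alpha}m$. As $p<2$, Jensen's inequality yields
\[
b(r)\geq c(1+r)^{-\alpha(p-1)}Q[m^{p-2}]\geq c_\varepsilon(1+r)^{-\alpha(q-1)}A .
\]
This bound is not integrable.
\end{proof}

\subsubsection{Analysis of $\varrho<\varrho_d$, Polynomial Growth}
In this section solutions are summable and $F=F_{p_0}$. Define $a>0$ by $\alpha(p_0-1)=1+2a$, and put
\[
H_r(w)=\sum_xF(P_rw(x)),\qquad Z(w)=\int_0^\infty(1+r)^aH_r(w)\,dr .
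\]
We have $|P_rw(x)|\leq Ch_r(0)|M|$ and $\sum_x(P_ru\wedge P_rv)(x)\leq(\sum u)\wedge(\sum v)$. So Lemma \ref{F} gives
\begin{equation}\label{H}
H_r(w)\leq C(1+r)^{-1-2a}F(M),\qquad Z(w)\leq CF(M).
\end{equation}
If $F(M)>0$, put $Y=Z/F(M)>0$. One may think of $Y^{-1/a}$ as the time which the heat flow needs to change the configuration. We show that within a small multiple of this time $Y$ is pushed down, while the mass is unlikely to double.

\begin{lem}\label{super}
Let $Z'(w)=a\int_0^\infty(1+r)^{a-1}H_r(w)\,dr$. Then $Z(w_t)+\int_0^tZ'(w_s)\,ds$ is a continuous supermartingale, and $Z'\geq cZY^{1/a}$.
\end{lem}
\begin{proof}
As $F$ is harmonic, $\E H_r(w_t)=H_{r+t}(w_0)$. By Fubini's theorem,
\[
\E\Big[Z(w_t)+\int_0^tZ'(w_s)\,ds\Big]=Z(w_0)-\int_0^tH_r(w_0)\,dr\leq Z(w_0),
\]
and the Markov property gives the supermartingale property. The path $t\mapsto w_t$ is continuous in $\ell^1$ by Scheff\'e's lemma, and $Z$ is continuous on $\ell^1$ by \eqref{H} and dominated convergence. By \eqref{H} again, at least half of the integral defining $Z$ comes from $1+r\leq CY^{-1/a}$. This proves the bound on $Z'$.
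\end{proof}

Fix $q=\frac12(1+\min(2,p_0))$ and $\nu=(q-1)/(p_0-1)\in(0,1)$. Let $\tau=\inf\{t:|M_t|=2|M_0|\}$.

\begin{lem}\label{double}
If $|M_0|=1$ and $F(M_0)>0$, then
\[
\P(\tau\leq t)\leq C\kappa t\,F(M_0)\quad(t>0),\qquad\P(\tau\leq t)\leq C\big(t^aY(w_0)\big)^\nu F(M_0)\quad(t\geq1).
\]
\end{lem}
\begin{proof}
We start from
\[
\P(\tau\leq t)\leq\E|M_{\tau\wedge t}-M_0|^2=2J,\qquad J:=\kappa\,\E\int_0^{\tau\wedge t}\sum_yV(w_s(y))\,ds .
\]
Before $\tau$, the sum is at most $C$ times the smaller of the two total masses. The mean of this minimum is at most its initial value, which is at most $CF(M_0)$. This proves the first bound.

For $t\geq1$ choose $r\in[2t,3t]$ with $H_r(w_0)\leq t^{-1-a}Z(w_0)$. Apply It\^o's formula to $F_q(P_{r-s}w_s(x))$ and sum over $x$. Since $F_q\geq0$ and $\beta_q<0$,
\[
c\kappa\,\E\int_0^{\tau\wedge t}\sum_yV(w_s(y))\sum_xh_{r-s}(x-y)^2|P_{r-s}w_s(x)|^{q-2}\,ds\leq\sum_xF_q(P_rw_0(x)).
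\]
In the integral $|P_{r-s}w_s(x)|\leq Ct^{-\alpha}$. As $q<2$, the left-hand side is at least $ct^{-\alpha(q-1)}J=ct^{-(1+2a)\nu}J$. By Lemma \ref{F} and H\"older's inequality with the weights $P_ru_0\wedge P_rv_0$, the right-hand side is at most $CH_r(w_0)^\nu F(M_0)^{1-\nu}$. The second bound follows.
\end{proof}

\begin{lem}\label{contract}
Let $\Phi=F(M)^{1-\nu}Z^\nu$. There is $c_\kappa\in(0,1)$ such that every nonzero summable solution satisfies
\[
\E[\Phi(w_\tau);\tau<\infty]\leq(1-c_\kappa)\Phi(w_0).
\]
\end{lem}
\begin{proof}
As a geometric mean of nonnegative supermartingales, $\Phi(w_t)$ is a supermartingale. We may therefore assume $F(M_0)>0$, and by scaling $|M_0|=1$. Put $f_t=F(M_t)/F(M_0)$, $k_t=Z(w_t)/Z(w_0)$, $Y_0=Y(w_0)$ and $s_0=\delta Y_0^{-1/a}$.

We first choose $\delta=\delta_\kappa>0$ such that
\begin{equation}\label{half}
2^{p_0}\,\P(\tau\leq s_0)\leq F(M_0)/2 .
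\end{equation}
By the first bound of Lemma \ref{double} there is $t_\kappa\in(0,1]$ such that \eqref{half} holds if $s_0\leq t_\kappa$. If $s_0>t_\kappa$, the second bound with $t=s_0/t_\kappa$ gives $\P(\tau\leq s_0)\leq C(\delta/t_\kappa)^{a\nu}F(M_0)$. So \eqref{half} holds for small $\delta$.

Let $\sigma=\tau\wedge s_0\wedge\inf\{t:k_t\leq f_t/2\}$. Up to time $\tau$, $f$ is a martingale bounded by $2^{p_0}/F(M_0)$. Thus \eqref{half} implies $\E[f_\sigma;\sigma<\tau]\geq1/2$. Before $\sigma$ we have $k_t>f_t/2$, that is, $Y(w_t)>Y_0/2$. By Lemma \ref{super},
\[
\E k_\sigma\leq1-cY_0^{1/a}\,\E\int_0^\sigma f_t\,dt=1-cY_0^{1/a}\,\E[\sigma f_\sigma]\leq1-c\delta\,\E[f_\sigma;\sigma=s_0].
\]
Strict concavity gives $f^{1-\nu}k^\nu\leq(1-\nu)f+\nu k-cf1_{\{k\leq f/2\}}$. On $\{\sigma<\tau\}$, either $\sigma=s_0$ or $k_\sigma\leq f_\sigma/2$. Hence
\[
\E[f_\sigma^{1-\nu}k_\sigma^\nu]\leq1-c\min(\delta,1)\,\E[f_\sigma;\sigma<\tau]\leq1-c_\kappa .
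\]
Since $\sigma\leq\tau$, optional stopping completes the proof.
\end{proof}

\begin{prop}\label{poly}
If $\varrho<\varrho_d$, $p>p_0$ and $2^{p-p_0}(1-c_\kappa)<1$, then $n_p(t)=O(t^{a\nu})$ as $t\to\infty$.
\end{prop}
\begin{proof}
Start from $u_0=v_0=\delta_0$, and let $\tau_n$ be the first time at which $|M_t|=2^n|M_0|$. By Lemma \ref{contract} and the strong Markov property, $\E[\Phi(w_{\tau_n});\tau_n<\infty]\leq C(1-c_\kappa)^n$. After scaling, the second bound of Lemma \ref{double} reads $\P(\tau\leq t)\leq Ct^{a\nu}\Phi(w_0)|M_0|^{-p_0}$. This is also true if $F(M_0)=0$, since $M$ is then constant. Applying it at time $\tau_n$ gives, for $t\geq1$,
\[
\P(\tau_{n+1}\leq t)\leq Ct^{a\nu}2^{-np_0}(1-c_\kappa)^n .
\]
Multiplying by $2^{(n+2)p}$ and summing over $n$, we get $\E|M_t|^p=O(t^{a\nu})$. Now use Lemma \ref{dual} i).
\end{proof}

\subsubsection{Analysis of $d=2$, Small Branching Rates}
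\begin{prop}\label{small}
Let $d=2$, $\varrho\leq0$, and let $k\geq2$ be an integer. If $\kappa$ is small enough, depending on $k$, then $n_{k+2}(t)=O(t^{k/4})$ as $t\to\infty$.
\end{prop}
\begin{proof}
For the homogeneous solution put $f(t,s)=\sup_x\E[V(w_t(0))(P_sg_t(x))^k]$. Apply It\^o's formula to $V(P_rw_{t-r}(0))\,(P_{r+s}g_{t-r}(x))^k$ as $r$ decreases from $t$ to $0$. The term containing $\nabla^2V=2\varrho$ is nonpositive. The other two are bounded by
\[
C_k\kappa\sum_yV(w_{t-r}(y))\,h_r(y)^{2-j}h_{r+s}(x-y)^j\,(P_rg_{t-r}(0))^j(P_{r+s}g_{t-r}(x))^{k-j},\qquad j=1,2 .
\]
In both cases the products of heat kernels sum to at most $C/(1+r+s)$. H\"older's inequality with the weight $V(w_{t-r}(y))$ and translation invariance give
\[
f(t,s)\leq C_k+C_k\kappa\sum_{j=1}^2\int_0^t\frac{f(t-r,r)^{j/k}f(t-r,r+s)^{1-j/k}}{1+r+s}\,dr .
\]
Let $N=\sup_{t+s\leq T}(1+s)^{k/4}f(t,s)$, which is finite. Since
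\[
\int_0^\infty(1+r)^{-j/4}(1+r+s)^{-1-(k-j)/4}\,dr\leq C_k(1+s)^{-k/4},
\]
we obtain $N\leq C_k(1+T)^{k/4}+C_k\kappa N$. For small $\kappa$ this gives $N\leq C_k(1+T)^{k/4}$. Finally, It\^o's formula yields
\[
n_{k+2}(T)\leq1+C_k\kappa\int_0^Th_{2r}(0)f(T-r,r)\,dr\leq1+C_k\kappa N.\qedhere
\]
\end{proof}

\subsubsection{Analysis of $\varrho=\varrho_d$, $d\geq3$, Bounded Moments}
Now $\alpha(p_0-1)=1$ and $p_0\leq5/3$. We return to the homogeneous solution and take $\varepsilon\leq1/6$, so that $p-2\leq-1/6$. Constants in this section may depend on $\kappa$, but not on $\varepsilon$. Define the measure
\[
\mu[\,\cdot\,]=Q[g(0)^{p-2}\,\cdot\,],\qquad\text{so that}\quad\mu[1]\asymp A .
\]
The direct bound $b(r)\leq C(1+r)^{-1-\alpha\varepsilon}A$ closes \eqref{ren} only for small $\kappa$. It is sharp only if the origin carries a fixed fraction of the surrounding mass. The next lemma shows that this event is negligible under $\mu$.

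\begin{lem}\label{nopeak}
For all $D\geq1$ and $\eta>0$ there are $R_*\geq1$ and $\varepsilon_0>0$ such that
\[
\mu\big(m_{R_*}\leq Dg(0)\big)\leq\eta A+C/\lambda\qquad\text{whenever }\varepsilon\leq\varepsilon_0\text{ and }\gamma_p<\lambda\leq\varepsilon_0 .
\]
\end{lem}
\begin{proof}
\emph{Step 1, an estimate at one scale.} Let $L\geq1$, let $R$ be so large that $\delta=L/\log R$ satisfies $\delta\leq1$ and $D^\delta\leq2$, and let $\lambda\leq1/R$. We apply \eqref{ren2} to
\[
\Psi(z,z')=F_p(z)\,\big|h_R(0)\,z/z'\big|^\delta .
\]
In the notation \eqref{zz}, with $r\leq R$, put $\zeta=z/h$ and $\zeta'=z'/h'$. Then $|\zeta|,|\zeta'|\geq g(0)$. By (M), $\Re z/h_r(0)\leq\Re z'/h_{r+R}(0)$. Consequently
\begin{equation}\label{ratio}
|h_R(0)\,z/z'|\leq Ch_r(0),\qquad|z|\leq Ch_r(0)\,(|\zeta|\wedge|\zeta'|).
\end{equation}
Since $A(R)\leq e^{\lambda R}A$ by \eqref{ren}, we have
\[
\Pi[\Psi_0]\geq c\,\mu(m_R\leq Dg(0)),\qquad\Pi[\Psi_R]\leq CR^{-\alpha\delta}A(R)\leq Ce^{-\alpha L}A .
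\]
As $\log|z|$ is harmonic, Lemma \ref{F} and \eqref{ratio} give $\sum_x|\mathcal L\Psi|\leq C(\varepsilon T_0+\delta T_1+\delta^2T_2)$, where
\[
T_0=\sum_xh^2|z|^{p-2},\qquad T_1=\sum_xh|z|^{p-1}\Big|\frac1\zeta-\frac1{\zeta'}\Big|,\qquad T_2=\sum_x|z|^p\Big|\frac1\zeta-\frac1{\zeta'}\Big|^2 .
\]
Write $U=g(0)^{p-2}/(1+r)$, and note that $h_r(0)^{p-1}\leq C/(1+r)$. Then $T_0=\sum_xh^p|\zeta|^{p-2}\leq CU$. By \eqref{ratio},
\[
T_2\leq2T_0+2\sum_x|z|^p|\zeta'|^{-2}\leq CU+CU\sum_xh'\,|z|/|z'| .
\]
To bound the last sum, partition $\Z^d$ into cubes $\Lambda$ of side $\lceil\sqrt R\rceil$. For $x\in\Lambda$ we have $|z'|\geq cR^{-\alpha}\sum_{y\in\Lambda}|P_rw(y)|$ and, by (H), $h'\leq CR^{-\alpha}\sum_{y\in\Lambda}h_{4R}(y)$. So the sum is at most $C$, and $T_2\leq CU$. By \eqref{ratio} again, $T_1\leq CU\Theta_r$, where
\[
\Theta_r=\sum_xh_r(x)\,\xi_{r,x},\qquad\xi_{r,x}=\Big(\frac{|\zeta|\wedge|\zeta'|}{g(0)}\Big)^{p-2}\min\Big(2,\frac{|\zeta-\zeta'|}{g(0)}\Big)\leq2 .
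\]
We insert these bounds into \eqref{ren2} and split the integral of $T_1$ at $r=\log R$. This gives
\begin{equation}\label{step1}
\begin{split}
\mu(m_R\leq Dg(0))\leq\frac C\lambda&+C\Big(e^{-\alpha L}+\varepsilon\log R+\frac{L^2+L\log(1+\log R)}{\log R}\Big)A\\
&+CL\sup_{\log R\leq r\leq R}\mu[\Theta_r].
\end{split}
\end{equation}

\emph{Step 2, choice of the scale.} Let $0<\eta_1<1/4$. We construct numbers $R_1<\dots<R_N$, independent of $\varepsilon$ and $\lambda$ and with $R_1$ as large as we wish, such that the supremum in \eqref{step1} is at most $C\eta_1A$ for at least one $R=R_j$.

Put $K=\eta_1^{-1/2}$. By Chebyshev's inequality, the sites $|x|>K\sqrt r$ contribute at most $2\eta_1$ to $\Theta_r$. We claim that there is $C_K$ with the following property. Given $S\geq1$ and $\eta_2>0$, for all large $R$,
\begin{equation}\label{coef}
\Big|\frac{h_t(x-y)}{h_t(x)}-\psi_S(y)\Big|\leq\eta_2\psi_S(y)+C_K\big(\psi_{4R}(y)-\psi_S(y)\big)
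\end{equation}
for $\log R\leq t\leq2R$, $|x|\leq K\sqrt t$ and all $y$. Indeed, conditioning on the number of jumps shows that $h_{2S}(y)\geq e^{-S}2^{|y|_1}h_S(y)$. Hence $\psi_{4R}\geq\psi_{2S}\geq2\psi_S$ outside a finite set depending only on $S$. There \eqref{coef} holds because $h_t(x-y)/h_t(x)\leq C_K\psi_{2t}(y)\leq C_K\psi_{4R}(y)$ by (H) and (M). On the finite set, both $h_t(x-y)/h_t(x)$ and $\psi_{4R}(y)$ tend to $1$ uniformly as $R\to\infty$, by the local limit theorem. This proves the claim.

Suppose also that $\log R\geq2S$, and let $\log R\leq r\leq R$ and $|x|\leq K\sqrt r$. By (H) and (M), and by \eqref{coef} with $t=r$ and $t=r+R$,
\[
|\zeta|\wedge|\zeta'|\geq c_Km_S,\qquad|\zeta-\zeta'|\leq C\big(\eta_2m_S+C_K(m_{4R}-m_S)\big).
\]
Choose $D'$ with $(c_KD')^{-1/6}\leq\eta_1$, and put $\eta_2=\eta_1/D'$ and $\eta_3=\eta_1/C_K$. Then $\xi_{r,x}\leq C\eta_1$ outside the event
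\[
E(S,R)=\big\{m_S\leq D'g(0),\ m_{4R}-m_S>\eta_3g(0)\big\}.
\]
Now let $S_1=1$, choose $R_j$ large enough for $S_j$, and put $S_{j+1}=4R_j$. Since $m_t$ is nondecreasing, a configuration lies in at most $1+D'/\eta_3$ of the events $E(S_j,R_j)$. If $N\geq(1+D'/\eta_3)/\eta_1$, then one of the first $N$ events has measure at most $\eta_1\mu[1]$. The corresponding $R_j$ has the required property.

\emph{Step 3, conclusion.} Choose $L$ large, then $\eta_1$ small, then $R_1<\dots<R_N$ with $R_1$ large, and finally $\varepsilon_0\leq1/R_N$ with $\varepsilon_0\log R_N$ small. For the index $j$ of Step 2, the right-hand side of \eqref{step1} is then at most $\eta A+C/\lambda$. As $m_{R_N}\geq m_{R_j}$, the lemma holds with $R_*=R_N$.
\end{proof}

\begin{prop}\label{bounded}
If $d\geq3$ and $\varrho=\varrho_d$, then for every $\kappa$ there is $p>p_0$ with $\sup_tn_p(t)<\infty$.
\end{prop}
\begin{proof}
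Let $\eta\in(0,1/4)$ and $K=\eta^{-1/2}$. With $\zeta=P_rw(x)/h_r(x)$ as before,
\[
b(r)\leq C(1+r)^{-1-\alpha\varepsilon}\,\mu\Big[\sum_xh_r(x)\big(|\zeta|/g(0)\big)^{p-2}\Big].
\]
We always have $|\zeta|\geq g(0)$, and $|\zeta|\geq c_Km_{r/2}$ if $r\geq2$ and $|x|\leq K\sqrt r$. Choose $D\geq1$ with $(c_KD)^{-1/6}\leq\eta$, and take $R_*$ and $\varepsilon_0$ from Lemma \ref{nopeak}. Let $\varepsilon\leq\varepsilon_0$ and $\gamma_p<\lambda\leq\varepsilon_0$. Then $b(r)\leq CA$ for all $r$, and
\[
b(r)\leq C(1+r)^{-1-\alpha\varepsilon}(\eta A+1/\lambda),\qquad r\geq2R_* .
\]
Since $\beta_p\leq C\varepsilon$, \eqref{ren} gives
\[
A\leq C/\lambda+C(\varepsilon R_*+\eta)A ,
\]
with $C$ independent of $\eta$ and $\varepsilon$. Fix $\eta$ with $C\eta\leq1/4$. Then fix $\varepsilon\leq\varepsilon_0$ with $C\varepsilon R_*\leq1/4$ and $\gamma_p<\varepsilon_0$, which is possible by Lemma \ref{dual} ii). We obtain $A\leq C/\lambda$, and hence by \eqref{A}
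\[
\int_0^\infty e^{-\lambda t}n_p(t)\,dt\leq C_\varepsilon/\lambda\qquad\text{for all }\lambda\in(\gamma_p,\varepsilon_0].
\]
By Lemma \ref{dual} ii) the left-hand side is at least $c_p/(\lambda-\gamma_p)$, which forces $\gamma_p=0$. By Lemma \ref{dual} i), $n_p(t)$ is the $p$-th moment of a martingale, so it is nondecreasing in $t$. Letting $\lambda\to0$ shows that it is bounded.
\end{proof}

\subsection{Proofs of the Main Results}\label{sec:main}
\begin{proof}[Proof of Proposition \ref{rates}]
Part i) is Proposition \ref{poly}. For the uniformity, note that the constants in Lemmas \ref{F} and \ref{super}--\ref{contract} can be chosen uniformly while $\theta$ stays in a compact subset of $(0,\pi)$ and $a$ stays away from $0$. The rate $\kappa$ enters $c_\kappa$ only through $t_\kappa$, which can be chosen uniformly for bounded $\kappa$. Part ii) follows from Proposition \ref{small} with $k+2\geq p$, and part iii) is Proposition \ref{bounded}.
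\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{dual} ii), \eqref{conj} holds if and only if $\gamma_p>0$ for all $p\in(p_0,p_0+2]$. By Lemma \ref{dual} iii), this property is preserved when $\kappa$ increases. Let $\kappa_c$ be the infimum of the rates for which it holds, with $\inf\emptyset=\infty$. Then i) and ii) follow.

The entries $\kappa_c=0$ are given by Propositions \ref{rec} and \ref{crit1}, and the entries $\kappa_c=\infty$ by Proposition \ref{rates} i) and iii). For $d=2$ and $\varrho=0$, the critical rate is finite by Proposition \ref{rec} and positive by Proposition \ref{rates} ii). For $d\geq3$ and $\varrho>\varrho_d$ it is finite by Proposition \ref{trans}. It is positive because $p_0<2$ and, by \eqref{AD}, $\gamma_2=0$ for small $\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coex}]
By Proposition \ref{bounded} and Lemma \ref{dual} i), $M_t$ is bounded in $L^p$ for some $p>p_0$. The martingale $F_{p_0}(M_t)$ is therefore uniformly integrable, and $\E F_{p_0}(M_\infty)=F_{p_0}(M_0)>0$. Since $F_{p_0}$ vanishes on the boundary of $\W$, with positive probability both limiting masses are positive. The second statement follows from this and the results of \cite{DP98,DM13,JX26} quoted before the corollary.
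\end{proof}

\begin{thebibliography}{99}
\bibitem{A74} D.~E. Amos. Computation of modified Bessel functions and their ratios. \emph{Math. Comp.} \textbf{28} (1974) 239--251.
\bibitem{AD11} F. Aurzada and L. D\"oring. Intermittency and ageing for the symbiotic branching model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{47} (2011) 376--394. arXiv:0905.1003.
\bibitem{BDE11} J. Blath, L. D\"oring and A. Etheridge. On the moments and the interface of the symbiotic branching model. \emph{Ann. Probab.} \textbf{39} (2011) 252--290.
\bibitem{B77} D.~L. Burkholder. Exit times of Brownian motion, harmonic majorization, and Hardy spaces. \emph{Adv. Math.} \textbf{26} (1977) 182--205.
\bibitem{DEFMPX} D.~A. Dawson, A.~M. Etheridge, K. Fleischmann, L. Mytnik, E.~A. Perkins and J. Xiong. Mutually catalytic branching in the plane: finite measure states. \emph{Ann. Probab.} \textbf{30} (2002) 1681--1762.
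\bibitem{DP98} D.~A. Dawson and E.~A. Perkins. Long-time behavior and coexistence in a mutually catalytic branching model. \emph{Ann. Probab.} \textbf{26} (1998) 1088--1138.
\bibitem{D99} T. Delmotte. Parabolic Harnack inequality and estimates of Markov chains on graphs. \emph{Rev. Mat. Iberoamericana} \textbf{15} (1999) 181--232.
\bibitem{DM12} L. D\"oring and L. Mytnik. Mutually catalytic branching processes and voter processes with strength of opinion. \emph{ALEA} \textbf{9} (2012) 1--51.
\bibitem{DM13} L. D\"oring and L. Mytnik. Longtime behavior for mutually catalytic branching with negative correlations. arXiv:1109.6105.
\bibitem{EF04} A.~M. Etheridge and K. Fleischmann. Compact interface property for symbiotic branching. \emph{Stochastic Process. Appl.} \textbf{114} (2004) 127--160.
\bibitem{EK86} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence.} Wiley, 1986.
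\bibitem{HOV18} M. Hammer, M. Ortgiese and F. V\"ollering. A new look at duality for the symbiotic branching model. \emph{Ann. Probab.} \textbf{46} (2018). arXiv:1509.00354.
\bibitem{JX26} L. Ji and J. Xiong. Coexistence for positively correlated symbiotic branching in transient dimensions. arXiv:2612.25852 (2026).
\bibitem{JL24} S. Junk and H. Lacoin. The tail distribution of the partition function for directed polymers in the weak disorder phase. arXiv:2405.04335.
\bibitem{M98} L. Mytnik. Uniqueness for a mutually catalytic branching model. \emph{Probab. Theory Related Fields} \textbf{112} (1998) 245--253.
\end{thebibliography}

\end{document}
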